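# Special trapezoids are squares: a short proof of Matschke's square peg theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matschke proved that a Jordan curve with no inscribed square has an odd number of "special trapezoids" of every size. He deduced the square peg conjecture for an explicit open and dense set of curves containing all locally monotone ones. We give a short proof of both statements in full generality. A one-line change in the definition of side length turns the special trapezoids into squares and prevents squares from collapsing to a point. A straight-line homotopy then counts them. For the existence of squares on an open dense set of curves, Sperner's lemma can replace the homotopy.

## 1. Introduction

### The theorems

Let $S^1=\mathbb R/\mathbb Z$. Let $d:S^1\times S^1\to[0,\infty)$ be continuous, symmetric, and zero exactly on the diagonal. The main example is $d(p,q)=|\gamma(p)-\gamma(q)|$ for a Jordan curve, that is, a continuous injection $\gamma:S^1\to\mathbb R^2$.

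The space of cyclically ordered quadrilaterals is
$$P=\{x\in\mathbb R^4: x_1\le x_2\le x_3\le x_4\le x_1+1\}\,/\,\mathbb Z(1,1,1,1).$$
With $x_5=x_1+1$, define the *arcs*, the *sides*, and the difference of the diagonals by
$$t_i=x_{i+1}-x_i,\qquad a_i=d(x_i,x_{i+1}),\qquad \delta=d(x_1,x_3)-d(x_2,x_4).$$
Indices of arcs and sides are read modulo 4. The coordinates $(x_1,t)$ identify $P$ with the compact space $S^1\times\Delta^3$, where $\Delta^k$ is the standard simplex. The interior $P^\circ$ is the set where all $t_i>0$. The *base* of $x$ is $(x_1,x_4)$, and its *size* is $s=x_4-x_1=1-t_4$.

Put
$$G=(a_1-a_2,\ a_2-a_3,\ \delta).$$
A point of $P^\circ$ with $G=0$ is a *square* if $a_4=a_1$, and a *special trapezoid* if $a_4<a_1$. Four distinct points of the plane with equal sides and equal diagonals form a Euclidean square, so on a Jordan curve these squares are inscribed squares in the usual sense.

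Let $\omega$ be a loop in the open annulus $A=(S^1\times S^1)\setminus\text{diagonal}$. Define $g_\omega:S^1\times\Delta^2\to P$ by letting $g_\omega(u,\beta)$ have base $\omega(u)$ and arcs $(t_1,t_2,t_3)=s\beta$. If no square has its base on $\omega$, define
$$i(\omega)=\text{the mod 2 count of zeros of }G\circ g_\omega\text{ in the open set where }a_4<a_1.$$
Section 2 recalls the meaning of this count. It is Matschke's intersection number $i(S,P_4(\omega))$: he intersects the six distances with $\{(a,a,a,b,e,e):a\ge b\}$, whose relative interior is given by $G=0$, $a_4<a_1$. For $\omega_\varepsilon(u)=(u,u+\varepsilon)$, it counts the special trapezoids of size $\varepsilon$.

**Theorem 1** ([M1, Theorem 2.8]). *If there is no square, then $i(\omega)=1$ for every loop $\omega$ that generates $\pi_1(A)$.*

In particular, there is a square whenever some such loop carries no special trapezoid, or an even number of them in this sense. These are Corollaries 2.9 and 2.10 of [M1].

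Let $\mathcal U$ be the set of Jordan curves for which $i(\omega_\varepsilon)$ is defined and equals $0$ for some $\varepsilon\in(0,1)$. Let $\mathcal U_0\subset\mathcal U$ consist of the curves that, for some $\varepsilon\in(0,\frac12)$, have neither a square nor a special trapezoid of size $\varepsilon$. Squares of size $\varepsilon$ are excluded only to make the conditions open.

**Theorem 2** ([M1, Theorem 1.4 and Corollary 2.12]). *Every curve in $\mathcal U$ inscribes a square. Both $\mathcal U$ and $\mathcal U_0$ are open and dense in the space of Jordan curves with the $C^0$ topology, and both contain all locally monotone curves.*

Here $\gamma$ is *locally monotone* if every parameter has a neighbourhood on which $\alpha\circ\gamma$ is strictly increasing for some linear function $\alpha$.

### Previous work

Schnirelman [Sc] found squares on smooth curves by a parity argument, and Stromquist [St] found them on locally monotone curves. Pak [P] gave elementary proofs for polygons. Vrećica and Živaljević [VZ] handled collapsing squares on $C^1$ curves by blowing up the configuration space.

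Later methods reach other classes of curves. They include Tao's integration method [T] and the symplectic method of Greene and Lobb [GL]. Asano and Ike [AI] used microlocal sheaf theory to treat all rectifiable curves, and Li and Pan [LP] extended this to finite $p$-variation with $p<2$.

The only proofs of Theorem 1 that I know of are Matschke's. The proof in [M1, §2.4.1] truncates $P$ and compares relative Stiefel–Whitney classes through a difference cocycle. It constructs an auxiliary equivariant section on the facets of the truncation, evaluates on an ellipse, and constructs a further equivariant map to reach general $\omega$. He describes his earlier proof [M2] as slightly more elementary but more difficult to digest.

### What is new

The theorems, the space $P$ and the equations are Matschke's. The new ingredient is the modified side length
$$\ell_i=\max\{a_i,\ a_{i+1}+t_i-1+\varepsilon\}.$$
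A quadrilateral with equal diagonals and equal $\ell_i$ is a square or a special trapezoid of size $\varepsilon$. It cannot be degenerate, and this remains true when the $\ell_i$ are deformed linearly to the arcs $t_i$. The count therefore reduces to solving $t_1=t_2=t_3=t_4$ and $\sin\pi\theta=0$ for a circle coordinate $\theta$.

This removes every step of Matschke's proof listed above. The only topological tool left is the mod 2 count of zeros, which is already needed to state Theorem 1.

## 2. Counting zeros modulo 2

We use the following textbook facts ([GP, Chapter 2], [H, Chapter 5]). Let a finite group $\Gamma$ act freely and smoothly on an $n$-manifold $M$, and linearly on an $n$-dimensional vector space $W$. For us $\Gamma$ is trivial or $\mathbb Z/4$.

Let $F$ be a continuous equivariant map from an invariant open subset of $M$ to $W$, with compact zero set. After a small equivariant perturbation near this set, all zeros are *nondegenerate*: the map is smooth near them with invertible derivative. Let $N(F)\in\mathbb Z/2$ be the parity of the number of orbits of zeros. This is the usual mod 2 intersection number of a section of $(M\times W)/\Gamma\to M/\Gamma$ with the zero section.

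* **Locality.** $N(F)$ depends only on $F$ near its zero set.
* **Homotopy invariance.** Suppose $(x,\lambda)\mapsto F_\lambda(x)$ is continuous and equivariant on an invariant open subset of $M\times[0,1]$, and has compact zero set. Then $N(F_0)=N(F_1)$.

Homotopy invariance, and independence of the perturbation, hold because a compact 1-manifold has an even number of endpoints.

The number $i(\omega)$ is $N(G\circ g_\omega)$, taken on the part of $S^1\times\operatorname{int}\Delta^2$ where $a_4<a_1$, with $\Gamma$ trivial. To see that the zero set is compact, consider the closed subset of $S^1\times\Delta^2$ where $G=0$ and $a_4\le a_1$. There $a_1=a_2=a_3\ge a_4>0$, so this subset lies in the interior. If no square has its base on $\omega$, then $a_4<a_1$ on it. So it is exactly the zero set in question.

The same argument applies with an extra parameter in $[0,1]$. Hence:

$(\ast)$ *The number $i(\omega)$ is constant under continuous deformations of $\omega$ and $d$ during which no square has its base on $\omega$.*

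## 3. Proof of Theorem 1

Cyclic relabelling $\sigma(x)=(x_2,x_3,x_4,x_1+1)$ generates an action of $\mathbb Z/4$ on $P$. Put $\theta=x_1+x_2+x_3+x_4\in\mathbb R/4\mathbb Z$. Then
$$t_i\circ\sigma=t_{i+1},\qquad a_i\circ\sigma=a_{i+1},\qquad \delta\circ\sigma=-\delta,\qquad \theta\circ\sigma=\theta+1.$$
The last identity shows that the action is free. Let $\sigma$ act on
$$W=\big(\mathbb R^4/\mathbb R(1,1,1,1)\big)\oplus\mathbb R$$
by the cyclic shift on the first summand and by $-1$ on the second.

**Lemma 3.** *Let $\ell_1,\dots,\ell_4:P\to[0,\infty)$ be continuous, with*
$$\ell_i\circ\sigma=\ell_{i+1},\qquad \ell_i=0\iff t_i=0. \tag{1}$$
*Then the equivariant map $F=([\ell],\delta):P\to W$ has all its zeros in $P^\circ$, and $N(F)=1$.*

*Proof.* Join $F$ by a straight-line homotopy to the equivariant map
$$F_1=([t],\ \sin\pi\theta).$$
At a point of $P\setminus P^\circ$, some $t_i$ is zero and some $t_j$ is positive. By (1), the vector $(1-\lambda)\ell+\lambda t$ then has a zero entry and a positive entry, so its class is nonzero. Thus the zero set of the homotopy is a compact subset of $P^\circ\times[0,1]$, and $N(F)=N(F_1)$.

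Since $\theta=4x_1+3t_1+2t_2+t_3$, the coordinates $(\theta,t)$ identify $P$ with $\mathbb R/4\mathbb Z\times\Delta^3$. The zeros of $F_1$ are given by $t=(\frac14,\frac14,\frac14,\frac14)$ and $\theta\in\{0,1,2,3\}$. They are nondegenerate and form one orbit. ∎

The true sides $a_i$ violate (1) in just one way: $a_i$ also vanishes when $t_i=1$, where the quadrilateral has collapsed to a point. We repair this by lengthening a side whose arc is long.

Fix $\varepsilon\in(0,\frac12)$. Multiply $d$ by a positive constant so that $d<\frac12-\varepsilon$ everywhere. This does not affect squares, special trapezoids or $i(\omega)$. Define
$$\ell_i=\max\{a_i,\ a_{i+1}+t_i-1+\varepsilon\}. \tag{2}$$

**Lemma 4.** *These functions satisfy (1). Up to cyclic relabelling, every zero of $F=([\ell],\delta)$ is a square or a special trapezoid of size $\varepsilon$.*

*Proof.* Clearly $\ell_i\circ\sigma=\ell_{i+1}$. If $t_i\le\frac12$, the second term in (2) is negative, so $\ell_i=a_i$. In particular $\ell_i=0$ when $t_i=0$. If $0<t_i<1$, then $\ell_i\ge a_i>0$. If $t_i=1$, then $\ell_i\ge\varepsilon>0$. This proves (1).

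A zero of $F$ lies in $P^\circ$ by (1). Relabel it so that $t_4$ is a largest arc. Then $t_1,t_2,t_3\le\frac12$, so
$$\ell=\big(a_1,\ a_2,\ a_3,\ \max\{a_4,\ a_1+\varepsilon-s\}\big). \tag{3}$$
The equation $F=0$ says that $G=0$ and $\max\{a_4-a_1,\ \varepsilon-s\}=0$. Hence either $a_4=a_1$, or $a_4<a_1$ and $s=\varepsilon$. ∎

*Proof of Theorem 1.* Suppose there is no square. Reversing $\omega$ does not change $i(\omega)$, so we may assume that $\omega$ is homotopic to $\omega_\varepsilon$. By $(\ast)$, it suffices to show that $i(\omega_\varepsilon)=1$.

The open set
$$U=\{x\in P^\circ: s<\tfrac12,\ a_4<a_1+\varepsilon-s\}$$
contains all special trapezoids of size $\varepsilon$. Its four translates are disjoint, because at most one arc exceeds $\frac12$. By Lemma 4 they contain all zeros of $F$. Counting orbits of zeros is therefore the same as counting zeros in $U$. By Lemma 3, the ordinary mod 2 count of $F|_U$ is $1$.

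Use the linear coordinates $(\ell_1-\ell_2,\ \ell_2-\ell_3,\ \delta,\ \ell_4-\ell_1)$ on $W$. By (3),
$$F|_U=(G,\ \varepsilon-s).$$
These are the equations of a special trapezoid of size $\varepsilon$, so their count is $i(\omega_\varepsilon)$.

To spell out this last step, write points of $P^\circ$ as $(y,s)$ with $y=(x_1,(t_1,t_2,t_3)/s)$, so that $(y,\varepsilon)=g_{\omega_\varepsilon}(y)$. The slice $s=\varepsilon$ of $U$ is given by $a_4<a_1$. The straight-line homotopy from $(G(y,s),\varepsilon-s)$ to $(G(y,\varepsilon),\varepsilon-s)$ does not move the zero set. After we perturb $G(\cdot,\varepsilon)$, its nondegenerate zeros $y$ correspond exactly to the nondegenerate zeros $(y,\varepsilon)$ of the latter map. Hence $i(\omega_\varepsilon)=1$. ∎

The proof used neither the plane nor the triangle inequality, so it includes the extension to general distance functions in [M1, §2.4.2].

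## 4. Proof of Theorem 2

Curves in $\mathcal U$ inscribe squares by Theorem 1. The remaining assertions are checked as in [M1]; we give the details.

**Openness.** Let $\gamma\in\mathcal U$, with corresponding $\varepsilon$. The function $|G|+|a_4-a_1|$ has a positive minimum on the compact set $\{s=\varepsilon\}\subset P$. If $\gamma'$ is uniformly close to $\gamma$, with distance function $d'$, the same holds for each $(1-\lambda)d+\lambda d'$ with $0\le\lambda\le1$. By $(\ast)$, $\gamma'\in\mathcal U$.

Membership in $\mathcal U_0$ means that $|G|+\max\{a_4-a_1,0\}$ is positive on $\{s=\varepsilon\}$ for some $\varepsilon<\frac12$. By compactness this is also an open condition.

**Locally monotone curves lie in $\mathcal U_0$.** By compactness, choose $\varepsilon\in(0,\frac12)$ such that on every closed arc of length $\varepsilon$ some $\alpha\circ\gamma$ is strictly increasing. Let $x\in P^\circ$ have size $\varepsilon$ and satisfy $G=0$. We must show that $a_4>a_1$.

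Let $u,v,w$ be the vectors $\gamma(x_{i+1})-\gamma(x_i)$ for $i=1,2,3$. They have the same length $a_1$, one linear function $\alpha$ is positive on all three, and $a_4=|u+v+w|$. The diagonals $|u+v|$ and $|v+w|$ are equal, so $(u-w)\cdot v=0$.

* If $u=w$, then $a_4^2=|2u+v|^2=a_1^2+2|u+v|^2>a_1^2$, since $\alpha(u+v)>0$.
* If $u\ne w$, then $u+w$ and $v$ are both orthogonal to $u-w$. In the plane this forces $u+w=cv$. Applying $\alpha$ gives $c>0$, so $a_4=(1+c)a_1>a_1$.

**Density.** It is classical that every Jordan curve is a uniform limit of simple closed polygons; see [BG] for a proof. Such polygons are locally monotone. Indeed, at any point the incoming and outgoing unit directions $e,e'$ are not opposite, and $\alpha(z)=(e+e')\cdot z$ works. ∎

## 5. Generic curves from Sperner's lemma alone

Theorems 1 and 2 are now proved. This section gives an alternative route for readers who want only the existence of squares.

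By Lemma 4, a curve in $\mathcal U_0$ inscribes a square as soon as $F$ has a zero. The arguments about $\mathcal U_0$ in Section 4 use no counting. The following proof therefore yields an open dense neighbourhood of the locally monotone curves on which squares exist, with no transversality at all. Sorting quadrilaterals by their longest side and by the sign of $\delta$ is Stromquist's idea [St].

We use Sperner's lemma [Sp] in this form. Label the vertices of a triangulation of $\Delta^3$ by $1,\dots,4$, never using label $i$ where $t_i=0$. Then an odd number of tetrahedra carry all four labels.

**Proposition 5.** *Under (1), some point of $P$ satisfies $\ell_1=\ell_2=\ell_3=\ell_4$ and $\delta=0$.*

*Proof.* Suppose not. Consider the 4-simplex $D=\{0\le x_1\le x_2\le x_3\le x_4\le1\}$, which maps to $P$. Its facets are $B=\{x_1=0\}$, $\sigma B=\{x_4=1\}$, and $\{t_i=0\}$ for $i=1,2,3$. The hyperplanes $x_i\in\frac1n\mathbb Z$ and $x_i-x_j\in\frac1n\mathbb Z$ cut $D$ into its standard triangulation, for which $\sigma:B\to\sigma B$ is a simplicial isomorphism.

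Label each vertex $v$ by an index $i$ that maximises $\ell_i(v)$. Since the action on $P$ is free, we can break ties so that $\sigma$ lowers labels by $1$ modulo 4. By (1), label $i$ never occurs where $t_i=0$. Call a tetrahedron with all four labels a *door*. Every door in $\partial D$ lies in $B$ or in $\sigma B$.

For large $n$, the function $\delta$ has no zero on any simplex containing a door. Otherwise such simplices would accumulate at a point where $\delta=0$ and every $\ell_i$ is maximal. So each door is *positive* or *negative*, according to the sign of $\delta$.

A 4-simplex containing a door contains exactly two, and they have the same sign. An interior door lies in two 4-simplices, and a boundary door lies in one. Hence the number of positive doors in $B\cup\sigma B$ is even.

Now $\sigma$ matches the negative doors of $B$ with the positive doors of $\sigma B$. So the total number of doors in $B$ is even. But $B$ is a 3-simplex with barycentric coordinates $t_1,\dots,t_4$, and Sperner's lemma says that this number is odd. ∎

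**Further credit.** Counting squares modulo 2 along a deformation goes back to Schnirelman [Sc]. A straight-line homotopy to a model map with one orbit of zeros is the device of the geometric proof of the Borsuk–Ulam theorem [Ma, §2.2]. Encoding an alternative as $\max\{p,q\}=0$ is familiar from complementarity problems.
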